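\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pol}{\mathcal P}
\newcommand{\PnY}{\mathcal P({}^nX;Y)}
\newcommand{\AXY}{\mathcal A(X;Y)}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}

\title[Generic norm attainment in the bidual]{Generic norm attainment for
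Aron--Berner extensions of polynomials and holomorphic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Falc\'o recently proved that the $n$-homogeneous polynomials whose
Aron--Berner extensions attain their norms are dense, for arbitrary Banach
spaces. We show that the remaining polynomials form a $\sigma$-porous set, even
if the norm is required to be attained in the stronger sense of Zizler's
theorem. The same holds for nonhomogeneous polynomials and for uniformly
continuous holomorphic mappings on the ball. This gives the holomorphic
Lindenstrauss theorem with no hypothesis on the domain or the range. We also
show that an $n$-homogeneous polynomial can be made norm attaining in the bidual
by adding a small product of one functional and one polynomial of degree $n-1$,
or a small polynomial with one-dimensional range. The degree $n-1$ is optimal:
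on $L_1[0,1]$ there is an $n$-homogeneous polynomial for which every
perturbation from the closed algebra generated by the polynomials of degree at
most $n-2$ fails. In particular, finite type perturbations of scalar polynomials
suffice on all Banach spaces if and only if $n\le2$.
\end{abstract}

\maketitle

\section{Introduction}

Although the Bishop--Phelps theorem \cite{BP} does not extend to operators,
three substitutes hold for all Banach spaces. Lindenstrauss \cite{L} obtained
the density of the operators $T$ for which $T^{**}$ attains its norm. Zizler
\cite{Z} replaced $T^{**}$ by $T^*$. Poliquin and Zizler \cite{PZ} showed that
the approximating operator may be taken to be a rank-one perturbation of the
given one.

For polynomials, the role of $T^{**}$ is played by the Aron--Berner extension
\cite{AB}. The first of the three results was extended to scalar $2$-homogeneous
polynomials by Aron, Garc\'ia and Maestre \cite{AGM}, and to vector-valued ones
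by Choi, Lee and Song \cite{CLS}. Carando, Lassalle and Mazzitelli \cite{CLM}
treated all degrees when the dual of the domain is separable and has the
approximation property, and the range is a dual space. Falc\'o
\cite[Theorems 2.1 and 3.1]{F} has now proved density for homogeneous
polynomials of any degree between arbitrary Banach spaces. For nonhomogeneous
polynomials and holomorphic mappings, the closest result we know is due to
Carando and Mazzitelli \cite[Theorems A and B]{CM}. It keeps the hypotheses of
\cite{CLM} on the domain, and the range must be a dual space or have property
$(\beta)$.

In this paper we strengthen Falc\'o's theorem in three respects
(Theorem~\ref{thm:main}). The exceptional set is $\sigma$-porous, the norm is
attained in Zizler's sense, and homogeneity is not needed. In particular, all the
hypotheses of \cite[Theorems A and B]{CM} can be dropped. For earlier porosity
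results on norm attaining linear operators and their adjoints, see Bachir
\cite{B1,B2}. In Section~\ref{sec:rank} we prove two polynomial versions of the
Poliquin--Zizler theorem (Theorem~\ref{thm:rank}). In Section~\ref{sec:L1} we
show that the version with finite type perturbations is false in every degree
$n\ge3$ (Theorem~\ref{thm:sharp}), and that the exceptional set can be dense
(Proposition~\ref{prop:dense}).

We fix some notation. The letters $X,Y$ stand for nonzero Banach spaces over
$\K=\R$ or $\C$. The closed unit ball and the unit sphere of $X$ are $B_X$ and
$S_X$, and $\T=\{\lambda\in\K:|\lambda|=1\}$. All polynomials are continuous. We
denote by $\PnY$ the $n$-homogeneous polynomials, with $\Pol({}^0X;Y)=Y$, by
$\Pol_n(X;Y)$ the polynomials of degree at most $n$, and by $\AXY$ the uniform
limits of polynomials on $B_X$. These are Banach spaces under
\[
 \norm F=\sup_{x\in B_X}\norm{F(x)},
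\]
and we omit $Y$ when $Y=\K$. Every $F\in\AXY$ is uniformly continuous. Over
$\C$, the space $\AXY$ is the usual space $\mathcal A_u(B_X;Y)$ of uniformly
continuous mappings on $B_X$ which are holomorphic in its interior. The symmetric
$n$-linear map associated with $P\in\PnY$ is $\check P$. See \cite{Di} for
background.

A subset $Z$ of a Banach space is \emph{porous} if for each $F\in Z$ there is
$c>0$ such that, for all sufficiently small $r>0$, the ball of centre $F$ and
radius $r$ contains a ball of radius $cr$ disjoint from $Z$. A countable union of
porous sets is \emph{$\sigma$-porous}. Porous sets are nowhere dense, so the
complement of a $\sigma$-porous set contains a dense $G_\delta$ set.

The proof in \cite{F} constructs a sequence of perturbations and follows the
mixed values of $\check P$ through all of them, using polarization and constants
which depend on the degree. We isolate instead a property of a single mapping:
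every convex set on which it is very nearly maximal can be joined to a vertex,
taken from a fixed compact set, so that the mapping is still nearly maximal on
the resulting cone. One perturbation produces this property on a whole ball of
mappings, and the iteration is then carried out with the mapping fixed.

Several ingredients come from \cite{F}: perturbing by averages of the
substitutions $x\mapsto(1-t)x+t\varphi(x)u$, measuring the effect by deficits,
and controlling phases by the parallelogram identity. The derivation of porosity
from a single stable perturbation follows the pattern of \cite{DR,B1}.

\section{The generic theorem}\label{sec:generic}

We first describe the extension. For a continuous $r$-linear form $A$ on $X$, put
\[
 \overline A(z_1,\ldots,z_r)=\lim_{x_1\to z_1}\cdots\lim_{x_r\to z_r}
 A(x_1,\ldots,x_r)\qquad(z_1,\ldots,z_r\in X^{**}),
\]
where the limits are taken along bounded nets in $X$ which converge weak-star.
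The map $A\mapsto\overline A$ is a linear isometry, and $\overline A$ is
weak-star continuous in a given variable whenever the earlier variables lie in
$X$. If $p\in\Pol({}^rX)$ and $A=\check p$, the Aron--Berner extension of $p$ is
$\widetilde p(z)=\overline A(z,\ldots,z)$. It is defined on all scalar
polynomials by linearity. For a $Y$-valued polynomial $P$, the extension
$\widetilde P:X^{**}\to Y^{**}$ is given by
$\widetilde P(z)(g)=\widetilde{g\circ P}(z)$ for $g\in Y^*$. One has
$\norm{\widetilde P}=\norm P$ by Lemma~\ref{lem:DG} below and Goldstine's
theorem. Taking uniform limits, we obtain for each $F\in\AXY$ an extension
$\widetilde F:B_{X^{**}}\to Y^{**}$ of the same norm.

We call $(z,g)\in B_{X^{**}}\times B_{Y^*}$ a \emph{norming pair} for $F$ if
\[
 \widetilde F(z)(g)=\norm F .
\]
In that case $\widetilde F$ attains its norm at $z$. A linear operator has a
norming pair exactly when its first adjoint attains its norm.

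\begin{theorem}\label{thm:main}
Let $X,Y$ be real or complex Banach spaces, let $n\ge1$, and let $E$ be any of
the spaces $\PnY$, $\Pol_n(X;Y)$ and $\AXY$. The elements of $E$ which have no
norming pair form a $\sigma$-porous subset of $E$. In particular, the set of
$F\in E$ such that $\widetilde F$ attains its norm contains a dense $G_\delta$
subset of $E$.
\end{theorem}

The proof rests on four lemmas. Lemmas~\ref{lem:DG} and~\ref{lem:criterion} give
a sufficient condition for the existence of a norming pair.
Lemma~\ref{lem:average} describes the almost norming points of a perturbed
mapping. Lemma~\ref{lem:phase} deals with the rotations which appear in the
homogeneous case.

The first lemma is due to Davie and Gamelin \cite{DG}. We include their argument,
which works over both fields.

\begin{lemma}\label{lem:DG}
Let $K\subseteq B_X$ be convex, and let $z$ belong to its weak-star closure in
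$X^{**}$. Then $\widetilde p(z)$ lies in the closure of $p(K)$ for every scalar
polynomial $p$.
\end{lemma}

\begin{proof}
Write $p=\sum_{r=0}^np_r$ with $p_r\in\Pol({}^rX)$, and put $A_r=\check p_r$.
Given $N$, choose $x_1,\ldots,x_N\in K$ successively so that
\[
 |\overline{A_r}(x_{i_1},\ldots,x_{i_{s-1}},x_{i_s}-z,z,\ldots,z)|\le1/N
 \qquad(1\le s\le r\le n,\ i_1<\cdots<i_s).
\]
This is possible because the finitely many conditions with $i_s=i$ only require
$x_i$ to lie in a weak-star neighbourhood of $z$. Summing over $s$ and using the
symmetry of $A_r$, we get
$|A_r(x_{i_1},\ldots,x_{i_r})-\widetilde{p_r}(z)|\le r/N$ whenever the indices
are distinct. The proportion of $r$-tuples with a repeated index is at most
$r^2/N$. Hence $p(N^{-1}\sum_ix_i)=\widetilde p(z)+O(1/N)$, with a constant which
depends only on $p$.
\end{proof}

For $F\in\AXY$, $x\in B_X$, $g\in B_{Y^*}$ and a nonempty set $K\subseteq B_X$,
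define the deficits
\[
 d_F(x,g)=\norm F-\Rea g(F(x)),\qquad d_F(K,g)=\sup_{x\in K}d_F(x,g).
\]
They are nonnegative, their infimum is zero, and
\begin{equation}\label{eq:lip}
 |d_F(x,g)-d_G(x,g)|\le2\norm{F-G}.
\end{equation}
If $K$ is convex and $z$ lies in its weak-star closure, then Lemma~\ref{lem:DG}
and uniform approximation by polynomials give
\begin{equation}\label{eq:DG}
 \Rea\widetilde F(z)(g)\ge\norm F-d_F(K,g).
\end{equation}

Let $\delta>0$. We say that $F$ is \emph{weakly $\delta$-conical} if there are
$\eta>0$ and a norm compact set $U\subseteq B_X$ with the following property.
Whenever $K\subseteq B_X$ is nonempty and convex, $g\in B_{Y^*}$ and
$d_F(K,g)\le\eta$, there are $u\in U$ and $g'\in B_{Y^*}$ such that
\[
 d_F\bigl(\conv(K\cup\{u\}),g'\bigr)\le\delta .
\]
If one can always take $g'=g$, we say that $F$ is \emph{$\delta$-conical}. Both
properties become weaker as $\delta$ increases, and $F=0$ has them for every
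$\delta$.

\begin{lemma}\label{lem:criterion}
If $F\in\AXY$ is weakly $\delta$-conical for every $\delta>0$, then
$\widetilde F$ attains its norm. If $F$ is $\delta$-conical for every $\delta>0$,
then $F$ has a norming pair.
\end{lemma}

\begin{proof}
Put $\delta_1=1$. Given $\delta_k$, take $\eta_k$ and $U_k$ as in the definition
for $\delta=\delta_k$, and put $\delta_{k+1}=\min\{\eta_k,\delta_k/2\}$.

Fix $N$. Choose a singleton $K_{N+1}\subseteq B_X$ and $g_{N+1,N}\in B_{Y^*}$
with $d_F(K_{N+1},g_{N+1,N})\le\delta_{N+1}$. Applying the definition for
$k=N,\ldots,1$, in this order, we find $u_{k,N}\in U_k$ and $g_{k,N}\in B_{Y^*}$
such that
\[
 d_F(K_k,g_{k,N})\le\delta_k,
 \qquad\text{where }K_k=\conv(K_{k+1}\cup\{u_{k,N}\}).
\]
Now let $N\to\infty$ along a free ultrafilter. For each $k$, the vectors
$u_{k,N}$ converge in norm to some $u_k\in U_k$, and the functionals $g_{k,N}$
converge weak-star to some $g_k\in B_{Y^*}$.

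Let $C_k=\conv\{u_j:j\ge k\}$, and let $x=\sum_{j=k}^l\theta_ju_j$ be a convex
combination. For $N\ge l$, the vector $x_N=\sum_{j=k}^l\theta_ju_{j,N}$ satisfies
$d_F(x_N,g_{k,N})\le\delta_k$. Since $F(x_N)\to F(x)$ in norm along the
ultrafilter, we get $d_F(x,g_k)\le\delta_k$. Thus $d_F(C_k,g_k)\le\delta_k$.

The sets $C_k$ decrease, so their weak-star closures have a common point
$z\in B_{X^{**}}$. By \eqref{eq:DG},
\[
 \Rea\widetilde F(z)(g_k)\ge\norm F-\delta_k\qquad(k\in\N).
\]
Hence $\norm{\widetilde F(z)}=\norm F$. Under the second hypothesis we can take
$g_{k,N}$ independent of $k$. Then all the $g_k$ coincide, and $(z,g_1)$ is a
norming pair.
\end{proof}

The next lemma is a form of the deficit identity of \cite{F} which is stable
under a further small perturbation.

\begin{lemma}\label{lem:average}
Let $F,F_1,\ldots,F_m\in\AXY$, and put $M=\norm F$ and
$W=\frac1m\sum_{j=1}^mF_j$. Let $\gamma,\tau>0$, $L\ge\norm W$ and
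$0<\alpha\le1$ satisfy $\alpha(L+5\gamma)\le\tau$. Suppose that:
\begin{enumerate}
\item[(a)] there is $(u,h)\in B_X\times B_{Y^*}$ with $d_F(u,h)\le\alpha\gamma$
and $h(W(u))=h(F(u))$;
\item[(b)] $|g(F_j(x))|\le M+\gamma$ for all $j$ whenever $d_F(x,g)\le\tau$.
\end{enumerate}
Let $G\in\AXY$ satisfy
\begin{equation}\label{eq:hole}
 \norm{G-(F+\alpha W)}\le\alpha\gamma .
\end{equation}
Then $|d_G-d_F|\le2\tau$ everywhere, and $d_G(x,g)\le\alpha\gamma$ implies
\[
 d_F(x,g)\le\tau
 \qquad\text{and}\qquad
 \Rea g(F_j(x))\ge M-6m\gamma\quad(1\le j\le m).
\]
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:lip}, since
$\norm{G-F}\le\alpha(L+\gamma)\le\tau$. By (a),
\[
 \norm{F+\alpha W}\ge(1+\alpha)(M-\alpha\gamma)\ge(1+\alpha)M-2\alpha\gamma .
\]
If $d_G(x,g)\le\alpha\gamma$, then $d_{F+\alpha W}(x,g)\le3\alpha\gamma$ by
\eqref{eq:lip}. Together, these estimates give
\[
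 d_F(x,g)+\alpha\bigl(M-\Rea g(W(x))\bigr)\le5\alpha\gamma .
\]
The expression in parentheses is at least $-L$, so
$d_F(x,g)\le\alpha(L+5\gamma)\le\tau$. Since $d_F\ge0$, the same inequality shows
that the $m$ numbers $M-\Rea g(F_j(x))$ have sum at most $5m\gamma$. Each of them
is at least $-\gamma$ by (b), and therefore each is at most $6m\gamma$.
\end{proof}

Given $m\in\N$, we write $t_j=j/m$. For $u\in B_X$ and $\varphi\in X^*$, consider
the operators
\begin{equation}\label{eq:T}
 T_jx=(1-t_j)x+t_j\varphi(x)u\qquad(1\le j\le m).
\end{equation}
They fix $u$ if $\varphi(u)=1$. We do not assume that $\norm\varphi\le1$, and
this freedom will be needed in Section~\ref{sec:rank}.

\begin{lemma}\label{lem:phase}
Let $F\in\PnY$ with $M=\norm F>0$, and let $\delta>0$. There are $m\in\N$ and
$\gamma>0$ with the following property. Suppose that $u\in B_X$,
$\varphi\in X^*$, $g\in B_{Y^*}$ and a nonempty convex set $K\subseteq B_X$
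satisfy
\[
 M|\varphi(x)|^n\le M+\gamma,\qquad \Rea g(F(T_jx))\ge M-7m\gamma
 \qquad(x\in K,\ 1\le j\le m).
\]
Then $d_F\bigl(\conv(K\cup\{\lambda u\}),g\bigr)\le\delta/2$ for some
$\lambda\in\T$.
\end{lemma}

\begin{proof}
Choose $m$ so that $\norm{F(y)-F(y')}\le\delta/4$ whenever $y,y'\in2B_X$ and
$\norm{y-y'}\le3/m$. Then choose $\gamma>0$ so that $7m\gamma\le\delta/4$ and
$\rho=7m\gamma/M$ satisfies $5\sqrt\rho\le1/m$.

Since $T_mx=\varphi(x)u$, the hypotheses give $1-\rho\le|\varphi(x)|^n\le1+\rho$
on $K$. Hence $1-\rho\le|\varphi(x)|\le1+\rho$ on $K$. Fix $x_0\in K$. For
$x\in K$ the midpoint of $x$ and $x_0$ also lies in $K$, so
\begin{align*}
 |\varphi(x)-\varphi(x_0)|^2
 &=2|\varphi(x)|^2+2|\varphi(x_0)|^2
   -4\Bigl|\varphi\Bigl(\frac{x+x_0}2\Bigr)\Bigr|^2\\
 &\le4(1+\rho)^2-4(1-\rho)^2=16\rho .
\end{align*}
With $\lambda=\varphi(x_0)/|\varphi(x_0)|$, it follows that
$|\varphi(x)-\lambda|\le4\sqrt\rho+\rho\le1/m$ on $K$.

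Every $y\in\conv(K\cup\{\lambda u\})$ has the form $(1-t)x+t\lambda u$ with
$x\in K$ and $t\in[0,1]$. Choose $j$ with $|t-t_j|\le1/m$. Then
$\norm{y-T_jx}\le3/m$ and $T_jx\in2B_X$, so that
$d_F(y,g)\le7m\gamma+\delta/4\le\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z_\delta$ be the set of elements of $E$ which are not $\delta$-conical. By
Lemma~\ref{lem:criterion}, every element outside $\bigcup_kZ_{1/k}$ has a norming
pair. It is therefore enough to show that each $Z_\delta$ is porous. Fix
$F\in Z_\delta$, and put $L=M=\norm F>0$ and $\tau=\delta/4$.

Suppose first that $E$ is $\Pol_n(X;Y)$ or $\AXY$. Choose $m$ so that
$\norm{F(y)-F(y')}\le\delta/4$ whenever $y,y'\in B_X$ and $\norm{y-y'}\le2/m$,
and put $\gamma=\delta/(24m)$. Given $\alpha\in(0,1]$ with
$\alpha(L+5\gamma)\le\tau$, take $(u,h)$ with $d_F(u,h)\le\alpha\gamma$ and
define
\begin{equation}\label{eq:affine}
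 F_j(x)=F\bigl((1-t_j)x+t_ju\bigr)\qquad(1\le j\le m).
\end{equation}
Then $F_j\in E$, $\norm{F_j}\le M$ and $F_j(u)=F(u)$, so Lemma~\ref{lem:average}
applies. Let $G$ satisfy \eqref{eq:hole}, and let $d_G(x,g)\le\alpha\gamma$. The
lemma gives $d_F(\cdot,g)\le\delta/4$ at the points $(1-t_j)x+t_ju$. By the
choice of $m$, we have $d_F(\cdot,g)\le\delta/2$ on the whole segment $[x,u]$,
and hence $d_G(\cdot,g)\le\delta$ on it. For a convex set $K$, the set
$\conv(K\cup\{u\})$ is the union of the segments $[x,u]$ with $x\in K$. Thus $G$
is $\delta$-conical, with $\eta=\alpha\gamma$ and $U=\{u\}$.

Suppose now that $E=\PnY$, and take $m$ and $\gamma$ from Lemma~\ref{lem:phase}.
Given $\alpha\in(0,1]$ with $\alpha(L+5\gamma)\le\tau$, choose $u\in S_X$ and
$h\in B_{Y^*}$ with $d_F(u,h)\le\alpha\gamma$, and $\varphi\in S_{X^*}$ with
$\varphi(u)=1$. The operators \eqref{eq:T} are contractions which fix $u$, so
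Lemma~\ref{lem:average} applies to $F_j=F\circ T_j\in E$. Let $G$ satisfy
\eqref{eq:hole}, and let $K$ be nonempty and convex with
$d_G(K,g)\le\alpha\gamma$. By Lemmas~\ref{lem:average} and~\ref{lem:phase}, there
is $\lambda\in\T$ such that
\[
 d_G\bigl(\conv(K\cup\{\lambda u\}),g\bigr)\le\delta/2+2\tau=\delta .
\]
Thus $G$ is $\delta$-conical, with $\eta=\alpha\gamma$ and $U=\T u$.

In both cases, for every sufficiently small $\alpha>0$, the ball of $E$ with
centre $F+\alpha W$ and radius $\alpha\gamma$ misses $Z_\delta$. It is contained
in the ball with centre $F$ and radius $\alpha(M+\gamma)$. Since $\gamma$ does
not depend on $\alpha$, the set $Z_\delta$ is porous.
\end{proof}

\begin{remark}
The same proof works when $E$ carries a larger norm, provided that the mappings
$F_j$ belong to $E$ and satisfy $\norm{F_j}_E\le\norm F_E$. This covers every
Banach ideal of $n$-homogeneous polynomials with its ideal norm. By
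\eqref{eq:affine}, it also covers the bounded holomorphic mappings on an open
ball of centre $0$ and radius greater than one. After rescaling we obtain the
following. For $0<s<1$, the bounded holomorphic mappings $F$ on the open unit
ball for which $\norm{\widetilde F(\cdot)}$ attains its supremum over
$sB_{X^{**}}$ are dense for uniform convergence on the \emph{whole} open unit
ball. In \cite[Section 3]{CM}, under the hypotheses of that paper, approximation
by polynomials with this property is obtained on balls of radius $s_0<1$, and the
case $s_0=1$ is left open. In that case one has to allow bounded holomorphic
approximants, because polynomials are not dense.
\end{remark}

\section{Perturbations of rank one}\label{sec:rank}

A nonzero operator has rank one if and only if it vanishes on a hyperplane, and
if and only if its range is a line. For polynomials these two conditions are
different, and each leads to an extension of the Poliquin--Zizler theorem.

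\begin{theorem}\label{thm:rank}
Let $X,Y$ be real or complex Banach spaces, let $n\ge1$ and let $\eps>0$.
\begin{enumerate}
\item[(i)] For every $P\in\PnY$ there are $f\in S_{X^*}$ and
$R\in\Pol({}^{n-1}X;Y)$ with $\norm R<\eps$ such that $P+fR$ has a norming pair.
\item[(ii)] For every $P\in\PnY$ there are $w\in S_Y$ and $p\in\Pol({}^nX)$ with
$\norm p<\eps$ such that the Aron--Berner extension of $P+pw$ attains its norm.
\item[(iii)] For every $P\in\Pol_n(X;Y)$, the set of $R\in\Pol_{n-1}(X;Y)$ such
that $P+R$ has no norming pair is $\sigma$-porous in $\Pol_{n-1}(X;Y)$.
\end{enumerate}
\end{theorem}

For $n=1$, part (i) is the result of \cite{PZ}. For $n=2$ and $Y=\K$, it says
that the perturbation in the theorem of \cite{AGM} can be a product of two
functionals.

In Section~\ref{sec:generic} the functional $\varphi$ varied with $u$, whereas in
(i) it must be a multiple of one fixed $f$. The operators $T_j$ then need not be
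contractions. We compensate by choosing, among the almost norming points, one at
which $|f|$ is almost as large as possible. The $T_j$ are then almost contractive
on the other almost norming points, which is all that Lemma~\ref{lem:average}
requires.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We begin with an observation. Given $m$, put
$\theta=\frac1m\sum_{j=1}^m(1-t_j)^n\in[0,1]$. If $G$ is $\delta$-conical and
$s\ge1$, then $G/s$ is $\delta$-conical, because $d_{G/s}=d_G/s$. Take
$s=1+\alpha\theta\le2$. We see that if every $G$ satisfying \eqref{eq:hole} is
$\delta$-conical, then so is every $G$ satisfying
\begin{equation}\label{eq:hole2}
 \Bigl\lVert G-F-\frac{\alpha}{1+\alpha\theta}(W-\theta F)\Bigr\rVert
 \le\frac{\alpha\gamma}2 .
\end{equation}

\smallskip
\emph{Proof of (iii).} Let $R\in\Pol_{n-1}(X;Y)$ be such that $F=P+R$ is not
$\delta$-conical, and construct $W$ from \eqref{eq:affine} as before. The
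polynomials $W$ and $\theta F$ have the same $n$-homogeneous part. So
$W-\theta F$ belongs to $\Pol_{n-1}(X;Y)$, and its norm is at most $2\norm F$. By
\eqref{eq:hole2}, the set of such $R$ is porous in $\Pol_{n-1}(X;Y)$. Now apply
Lemma~\ref{lem:criterion}.

\smallskip
\emph{Preparation for (i) and (ii).} We may assume that $P\ne0$. Put $a=\eps/2$
and $\beta=\min\{a/10,\norm P/2\}$. Choose $x_0\in S_X$ with
$\norm{P(x_0)}>\norm P-\beta$ and $f\in S_{X^*}$ with $f(x_0)=1$. Set
\[
 w=P(x_0)/\norm{P(x_0)},\qquad P_0=P+af^nw .
\]
Let $F\in\PnY$ satisfy $\norm{F-P_0}<\beta$, and put $M=\norm F$. Evaluation at
$x_0$ gives $M>\norm P+a-2\beta>0$. On the other hand,
$|g(F(x))|\le\norm P+\beta+a|f(x)|^n|g(w)|$ on $B_X\times B_{Y^*}$. If
$d_F(x,g)\le\beta$, it follows that $a|f(x)|^n|g(w)|\ge a-4\beta>a/2$. Thus
\begin{equation}\label{eq:local}
 |f(x)|>\tfrac12\quad\text{and}\quad|g(w)|>\tfrac12
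 \qquad\text{whenever }d_F(x,g)\le\beta .
\end{equation}

Fix $\delta>0$, take $m$ and $\gamma$ from Lemma~\ref{lem:phase}, and choose
$b>1$ with $Mb^{2n}\le M+\gamma$. Let $\psi(x,g)$ be one of the two functions
$|f(x)|$ and $|g(w)|$. As $\tau\downarrow0$, the numbers
\[
 c(\tau)=\sup\{\psi(x,g):d_F(x,g)\le\tau\}
\]
decrease to some $c\ge1/2$. Fix $0<\tau\le\min\{\beta,\delta/4\}$ with
$c(\tau)\le bc$. Put $L=2^nM$, and let $\alpha\in(0,1]$ satisfy
$\alpha(L+5\gamma)\le\tau$ and $\alpha\gamma<M$. Since $c(\alpha\gamma)\ge c$,
there is $(u,h)$ with $d_F(u,h)\le\alpha\gamma$ and $\psi(u,h)\ge c/b$. By
\eqref{eq:local} and the choice of $\tau$,
\begin{equation}\label{eq:select}
 \psi(u,h)>\tfrac12,\qquad
 \psi(x,g)\le b^2\psi(u,h)\quad\text{whenever }d_F(x,g)\le\tau .
\end{equation}

\smallskip
\emph{Proof of (i).} Apply the preparation to $F=P_0+fR$, where
$R\in\Pol({}^{n-1}X;Y)$ and $\norm R<\beta$, with $\psi(x,g)=|f(x)|$. Put
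$\varphi=f/f(u)$ and $F_j=F\circ T_j$. Then $T_ju=u$, $\norm\varphi\le2$ and
$\norm{F_j}\le L$. If $d_F(x,g)\le\tau$, then \eqref{eq:select} gives
$|\varphi(x)|\le b^2$ and $\norm{T_jx}\le b^2$, so that
\[
 M|\varphi(x)|^n\le M+\gamma,\qquad\norm{F_j(x)}\le M+\gamma .
\]
Lemmas~\ref{lem:average} and~\ref{lem:phase} now show that every $G$ satisfying
\eqref{eq:hole} is $\delta$-conical, with $\eta=\alpha\gamma$ and $U=\T u$. By
the binomial formula, $W-\theta F=fR'$, where
\[
 R'(x)=\frac1{mf(u)}\sum_{j=1}^m\sum_{r=1}^n\binom nr(1-t_j)^{n-r}t_j^r\,
 \varphi(x)^{r-1}
 \check F(\underbrace{x,\ldots,x}_{n-r},\underbrace{u,\ldots,u}_r).
\]
The polynomial $R'$ is $(n-1)$-homogeneous, and $\norm{R'}\le2^n\norm{\check F}$,
a bound independent of $\alpha$. By \eqref{eq:hole2}, $P_0+fR''$ is
$\delta$-conical whenever $R''$ is within $\alpha\gamma/2$ of
$R+\alpha(1+\alpha\theta)^{-1}R'$.

Hence the set of $R$ with $\norm R<\beta$ for which $P_0+fR$ is not
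$\delta$-conical is porous in $\Pol({}^{n-1}X;Y)$. By Baire's theorem and
Lemma~\ref{lem:criterion}, there is $R$ with $\norm R<\beta$ such that
$P_0+fR=P+f\cdot(af^{n-1}w+R)$ has a norming pair. Since $a+\beta<\eps$, this
proves (i).

\smallskip
\emph{Proof of (ii).} Apply the preparation to $F=P_0+pw$, where
$p\in\Pol({}^nX)$ and $\norm p<\beta$, with $\psi(x,g)=|g(w)|$. Since
$\Rea h(F(u))>0$, normalizing $u$ does not increase $d_F(u,h)$. So we may assume
that $u\in S_X$. Choose $\varphi\in S_{X^*}$ with $\varphi(u)=1$, and put
\[
 F_j(x)=\frac{h(F(T_jx))}{h(w)}\,w .
\]
Then $\norm{F_j}\le2M\le L$ and $h(F_j(u))=h(F(u))$. For $g\in B_{Y^*}$ we have
$g\circ F_j=\kappa\,h\circ F\circ T_j$, where $\kappa=g(w)/h(w)$. If
$d_F(x,g)\le\tau$ for some $x$, then $|\kappa|\le b^2\le1+\gamma/M$ by
\eqref{eq:select}. So Lemma~\ref{lem:average} applies.

Let $G$ satisfy \eqref{eq:hole}, and let $K$ be nonempty and convex with
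$d_G(K,g)\le\alpha\gamma$. Then $d_F(K,g)\le\tau$, so the functional
$g'=\kappa h/\max\{1,|\kappa|\}\in B_{Y^*}$ is within $\gamma/M$ of $\kappa h$.
Therefore
\[
 \Rea g'(F(T_jx))\ge\Rea g(F_j(x))-\gamma\ge M-7m\gamma
 \qquad(x\in K,\ 1\le j\le m).
\]
Lemma~\ref{lem:phase}, applied to $g'$, and the bound $|d_G-d_F|\le\delta/2$ show
that $G$ is weakly $\delta$-conical. Since $W$ is the product of $w$ and a scalar
polynomial of norm at most $2M$, the set of $p$ with $\norm p<\beta$ for which
$P_0+pw$ is not weakly $\delta$-conical is porous in $\Pol({}^nX)$. By Baire's
theorem and Lemma~\ref{lem:criterion}, the extension of $P+(af^n+p)w$ attains its
norm for some $p$ with $\norm p<\beta$. This proves (ii).
\end{proof}

\section{Polynomials on \texorpdfstring{$L_1$}{L1}}\label{sec:L1}

One might hope to improve Theorem~\ref{thm:rank} by taking the perturbation to be
of finite type, that is, a finite sum of products of functionals. The next result
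rules this out for $n\ge3$, whatever the size of the perturbation. Let
$\mathcal B_r(X)$ be the closed subalgebra of $\mathcal A(X)$ generated by
$\Pol_r(X)$.

\begin{theorem}\label{thm:sharp}
Let $X$ be the real or complex space $L_1[0,1]$, and let $n\ge2$. There is
$P\in\Pol({}^nX)$ such that
\[
 |\widetilde P(z)|<1\quad(z\in B_{X^{**}}),\qquad
 \norm{P+Q}=1+\norm Q\quad(Q\in\mathcal B_{n-2}(X)).
\]
Consequently, there is no $Q\in\mathcal B_{n-2}(X)$ for which the Aron--Berner
extension of $P+Q$ attains its norm.
\end{theorem}

Thus $n-1$ cannot be replaced by $n-2$ in Theorem~\ref{thm:rank}(iii). For
$n\ge3$, the product $fR$ in Theorem~\ref{thm:rank}(i) cannot be replaced by any
uniform limit of sums of products of polynomials of degree at most $n-2$. This
excludes all finite type and all nuclear polynomials.

The construction uses a standard instance of limited independence. Choose a
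random hyperplane in a space of dimension $n-1$ over a large finite field, and
then choose random points in it. Any $n-2$ of these points are distributed almost
like independent points of the whole space, whereas $n-1$ of them are always
linearly dependent.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $V_k$ be a vector space of dimension $n-1$ over the field with
$q_k=2^{k+1}$ elements. If $r$ vectors are chosen independently and uniformly in
a subspace of $V_k$ of dimension $e\ge r$, the probability that they are linearly
dependent is at most
\begin{equation}\label{eq:dependent}
 \sum_{i=0}^{r-1}q_k^{\,i-e}\le\frac1{q_k-1}\le2^{-k}.
\end{equation}
Let $\Omega=\prod_{k\ge1}V_k$, with the product $\mu$ of the uniform
probabilities, and write $s(k)$ for the $k$-th coordinate of $s\in\Omega$. This
is an atomless standard probability space, so we may take $X=L_1(\mu)$.

The functions of finitely many coordinates are dense in the separable space $X$.
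We can therefore choose $x_k\in S_X$, depending only on the first $k-1$
coordinates, and $a_k\in\K$ with $|a_k|<1$, so that every point of $S_X\times\T$
is the limit of a subsequence of $(x_k,a_k)$. Put $\sigma_k=\overline{\sgn x_k}$.

For $\mathbf t=(t_1,\ldots,t_{n-1})\in\Omega^{n-1}$, let $\Sigma_k(\mathbf t)$ be
the linear span of $t_1(k),\ldots,t_{n-1}(k)$. Define
\begin{align*}
 \Lambda_k&=\{\mathbf t\in\Omega^{n-1}:\Sigma_k(\mathbf t)\ne V_k
 \text{ and }\Sigma_l(\mathbf t)=V_l\text{ for all }l>k\},\\
 D_k&=\{(s,\mathbf t)\in\Omega\times\Lambda_k:s(k)\in\Sigma_k(\mathbf t)\}.
\end{align*}
The sets $\Lambda_k$ are pairwise disjoint, and hence so are the sets $D_k$. Thus
\[
 A(y_0,\ldots,y_{n-1})=\sum_{k=1}^\infty a_k\int_{D_k}
 (\sigma_ky_0)\otimes\cdots\otimes(\sigma_ky_{n-1})\,d\mu^n
\]
defines an $n$-linear form of norm at most one. Put $P(x)=A(x,\ldots,x)$.

\smallskip
\emph{Step 1: $|\widetilde P(z)|<1$ for every $z\in B_{X^{**}}$.} For
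$\mathbf y=(y_1,\ldots,y_{n-1})\in(B_X)^{n-1}$, put
\[
 \pi_k(\mathbf y)=\int_{\Lambda_k}|y_1|\otimes\cdots\otimes|y_{n-1}|\,d\mu^{n-1},
\]
so that $\sum_k\pi_k(\mathbf y)\le1$. Fix $y_0\in B_X$ and let
$\omega_N=\sup\{\int_S|y_0|\,d\mu:\mu(S)\le1/q_N\}$. Then $\omega_N\to0$. For
$\mathbf t\in\Lambda_k$, the set $\{s:s(k)\in\Sigma_k(\mathbf t)\}$ has measure
at most $1/q_k$. Integrating first in $s$, we obtain, for every $N$,
\begin{equation}\label{eq:tail}
 |A(y_0,\mathbf y)|\le\sum_{k<N}|a_k|\pi_k(\mathbf y)+\omega_N .
\end{equation}

Take an ultrafilter on $B_X$ which converges weak-star to $z$, and let
$\pi_k^*=\lim_{y_1}\cdots\lim_{y_{n-1}}\pi_k(\mathbf y)$, with all the limits
taken along it. The numbers $\pi_k^*\ge0$ do not depend on $y_0$, and
$\sum_k\pi_k^*\le1$. Since $|a_k|<1$ for every $k$, we have
$c:=\sum_k|a_k|\pi_k^*<1$. Passing to the iterated limit in \eqref{eq:tail} and
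then letting $N\to\infty$, we get $|\overline A(y_0,z,\ldots,z)|\le c$ for all
$y_0\in B_X$. Weak-star continuity in the first variable gives
$|\overline A(z,\ldots,z)|\le c$.

The form $\check P$ is the mean of the $n!$ forms obtained by permuting the
variables of $A$. All of them have norm at most one, and one of them is $A$.
Hence $|\widetilde P(z)|\le(c+n!-1)/n!<1$.

\smallskip
\emph{Step 2: almost norming vectors.} For a subspace $H\subseteq V_k$ of
codimension one, put
\[
 v_{k,H}=q_k\,x_k\,\mathbf 1_{\{s\,:\,s(k)\in H\}}\in S_X .
\]
Under the probability $\nu=|v_{k,H}|\,\mu$, the $k$-th coordinate is uniform in
$H$, and the $l$-th coordinate is uniform in $V_l$ for $l>k$. By
\eqref{eq:dependent}, the event $\Sigma_k(\mathbf t)\ne H$ has
$\nu^{n-1}$-measure at most $2^{-k}$, and for $l>k$ the event
$\Sigma_l(\mathbf t)\ne V_l$ has measure at most $2^{-l}$. Hence
$\nu^n(D_k)\ge1-2^{1-k}$. Since $\sigma_kv_{k,H}=|v_{k,H}|$, the $k$-th term of
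the series for $P(v_{k,H})$ is $a_k\nu^n(D_k)$. The moduli of the other terms add
up to at most $1-\nu^n(D_k)$. Therefore
\begin{equation}\label{eq:Pv}
 |P(v_{k,H})-a_k|\le2^{2-k}\qquad\text{for every }H .
\end{equation}

\smallskip
\emph{Step 3: polynomials of low degree.} Let $Q\in\Pol({}^rX)$ with
$1\le r\le n-2$. The $r$-fold projective tensor power of $L_1(\mu)$ is
$L_1(\mu^r)$, so there is $J\in L_\infty(\mu^r)$ with
$Q(x)=\int Jx^{\otimes r}\,d\mu^r$. Let $J_k$ be the conditional expectation of
$J$ given the first $k-1$ coordinates of all $r$ variables. By the independence
of the coordinates,
\[
 \int J_k\,v_{k,H}^{\otimes r}\,d\mu^r=\int J_k\,x_k^{\otimes r}\,d\mu^r=Q(x_k).
\]
Let $\Ex_H$ denote the mean over all $H$. Then
$\Ex_H|v_{k,H}|^{\otimes r}=|x_k|^{\otimes r}\rho_k$, where
$\rho_k(s_1,\ldots,s_r)$ is $q_k^r$ times the proportion of the subspaces $H$
which contain $s_1(k),\ldots,s_r(k)$. The function $\rho_k\ge0$ depends only on
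the $k$-th coordinates and has integral one. On the set $I_k$ where
$s_1(k),\ldots,s_r(k)$ are linearly independent,
\[
 \rho_k=q_k^r\,\frac{q_k^{n-1-r}-1}{q_k^{n-1}-1}\in[1-1/q_k,\,1],
\]
because $r\le n-2$. By \eqref{eq:dependent}, the integral of $\rho_k$ outside
$I_k$ is at most $1-(1-1/q_k)(1-2^{-k})\le2^{1-k}$. Splitting the integral of
$|J-J_k|\,|x_k|^{\otimes r}\rho_k$ between $I_k$ and its complement, we obtain
\begin{equation}\label{eq:Qv}
 \Ex_H|Q(v_{k,H})-Q(x_k)|
 \le\int|J-J_k|\,|x_k|^{\otimes r}\,d\mu^r+2^{2-k}\norm J_\infty .
\end{equation}
The functions $J-J_k$ are uniformly bounded and tend to zero almost everywhere,
by martingale convergence. So the right-hand side of \eqref{eq:Qv} tends to zero
along every subsequence on which $(x_k)$ converges in norm.

\smallskip
\emph{Step 4: the norm of $P+Q$.} By density, we may assume that
$Q=\Phi(Q_1,\ldots,Q_d)$, where $\Phi$ is a polynomial in $d$ scalar variables
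and each $Q_i$ is homogeneous of degree between $1$ and $n-2$. (If $n=2$, then
$Q$ is constant.) Let $x\in S_X$, choose $a\in\T$ with $|a+Q(x)|=1+|Q(x)|$, and
pass to a subsequence along which $(x_k,a_k)\to(x,a)$. Adding the estimates
\eqref{eq:Qv} for $Q_1,\ldots,Q_d$, we find subspaces $H_k$ such that
$Q_i(v_{k,H_k})\to Q_i(x)$ for all $i$. Together with \eqref{eq:Pv}, this gives
$(P+Q)(v_{k,H_k})\to a+Q(x)$. Hence $\norm{P+Q}\ge1+\sup_{S_X}|Q|$.

It remains to check that $\sup_{S_X}|Q|=\norm Q$. Let $x\in S_X$ and
$\lambda\in[0,1]$. Choose functions $e_k:\Omega\to\{-1,1\}$, depending only on
the $k$-th coordinate, whose means tend to $\lambda$. For $\xi\in L_1(\mu^r)$ we
have $\int\xi e_k^{\otimes r}\,d\mu^r\to\lambda^r\int\xi\,d\mu^r$: this is clear
when $\xi$ depends on finitely many coordinates, and it follows in general by
density. Taking $\xi=Jx^{\otimes r}$, where $J$ is the kernel of $Q_i$, we get
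$Q_i(e_kx)\to Q_i(\lambda x)$. Thus $Q(e_kx)\to Q(\lambda x)$, and
$e_kx\in S_X$.

Since $\norm P\le1$, we conclude that $\norm{P+Q}=1+\norm Q$ for every
$Q\in\mathcal B_{n-2}(X)$. The last assertion follows, because Step~1 gives
$|\widetilde P(z)+\widetilde Q(z)|<1+\norm Q$ on $B_{X^{**}}$.
\end{proof}

Finally, ``$\sigma$-porous'' cannot be replaced by ``porous'', or even by
``nowhere dense'', in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:dense}
Let $X=L_1[0,1]$ and $n\ge2$. The polynomials whose Aron--Berner extensions do
not attain their norms are dense in $\Pol({}^nX)$.
\end{proposition}

\begin{proof}
Let $0\ne P\in\Pol({}^nX)$. We first show that $P$ almost attains its norm at
functions whose supports have arbitrarily small measure; compare \cite{MMP}. Let
$x\in S_X$ and $m,N\in\N$. Splitting $[0,1]$ into $N$ equal intervals, we can
write $x$ as the mean of a random unit vector $\xi$ which takes finitely many
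values, each supported in one interval. Let $v$ be the average of $m$ independent
copies $\xi_1,\ldots,\xi_m$ of $\xi$. For distinct indices we have
$\Ex\check P(\xi_{i_1},\ldots,\xi_{i_n})=P(x)$, so
$|\Ex P(v)-P(x)|\le n^2\norm{\check P}/m$. Hence some value $v\in B_X$ satisfies
$|P(v)|\ge|P(x)|-n^2\norm{\check P}/m$, and its support has measure at most
$m/N$. It suffices to choose first $x$, then $m$, and then $N$.

We can therefore choose inductively $v_k\in B_X$, with supports $S_k$, so that
$|P(v_k)|\to\norm P$ and $\int_{S_l}|v_k|\le2^{-l}$ for $k<l$. Deleting
$\bigcup_{l>k}S_l$ from the support of $v_k$ changes $v_k$ by at most $2^{-k}$ in
norm. So we may assume that the $v_k$ have disjoint supports. Note that
$\norm{v_k}\to1$.

Put $f_k(x)=\int x\,\overline{\sgn v_k}$. By disjointness,
$\sum_k|z(f_k)|\le\norm z$ for all $z\in X^{**}$. Choose $b_k\in\K$ with
$|b_k|=1-1/k$ and $b_k\overline{P(v_k)}\ge0$, and let $R=\sum_kb_kf_k^n$. Then
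$\norm R\le1$, and evaluation at the $v_k$ gives
$\norm{P+\eps R}=\norm P+\eps$ for every $\eps>0$.

Extend $\check R$ one variable at a time. Since $n\ge2$, at each step the
functional to be extended is an absolutely convergent series $\sum_kc_kf_k$.
Consequently $\widetilde R(z)=\sum_kb_kz(f_k)^n$, and
$|\widetilde R(z)|\le\sum_k|b_k||z(f_k)|<1$ on $B_{X^{**}}$. Hence the extension
of $P+\eps R$ does not attain its norm.
\end{proof}

\begin{thebibliography}{MMP}

\bibitem[AB]{AB} R. M. Aron and P. D. Berner, \emph{A Hahn--Banach extension
theorem for analytic mappings}, Bull. Soc. Math. France \textbf{106} (1978),
3--24.

\bibitem[AGM]{AGM} R. M. Aron, D. Garc\'ia and M. Maestre, \emph{On norm
attaining polynomials}, Publ. Res. Inst. Math. Sci. \textbf{39} (2003), 165--172.

\bibitem[B1]{B1} M. Bachir, \emph{Norm attaining operators and variational
principle}, arXiv:2105.05569.

\bibitem[B2]{B2} M. Bachir, \emph{Vector-valued numerical radius and
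$\sigma$-porosity}, arXiv:2212.09186.

\bibitem[BP]{BP} E. Bishop and R. R. Phelps, \emph{A proof that every Banach
space is subreflexive}, Bull. Amer. Math. Soc. \textbf{67} (1961), 97--98.

\bibitem[CLM]{CLM} D. Carando, S. Lassalle and M. Mazzitelli, \emph{On the
polynomial Lindenstrauss theorem}, J. Funct. Anal. \textbf{263} (2012),
1809--1824; arXiv:1206.3218.

\bibitem[CM]{CM} D. Carando and M. Mazzitelli, \emph{Bounded holomorphic
functions attaining their norms in the bidual}, Publ. Res. Inst. Math. Sci.
\textbf{51} (2015), 489--512; arXiv:1403.6431.

\bibitem[CLS]{CLS} Y. S. Choi, H. J. Lee and H. G. Song, \emph{Denseness of
norm-attaining mappings on Banach spaces}, Publ. Res. Inst. Math. Sci.
\textbf{46} (2010), 171--182.

\bibitem[DG]{DG} A. M. Davie and T. W. Gamelin, \emph{A theorem on
polynomial-star approximation}, Proc. Amer. Math. Soc. \textbf{106} (1989),
351--356.

\bibitem[DR]{DR} R. Deville and J. P. Revalski, \emph{Porosity of ill-posed
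problems}, Proc. Amer. Math. Soc. \textbf{128} (2000), 1117--1124.

\bibitem[Di]{Di} S. Dineen, \emph{Complex Analysis on Infinite Dimensional
Spaces}, Springer, London, 1999.

\bibitem[F]{F} J. Falc\'o, \emph{Density of polynomials whose Aron--Berner
extensions attain their norms}, arXiv:2610.18117.

\bibitem[L]{L} J. Lindenstrauss, \emph{On operators which attain their norm},
Israel J. Math. \textbf{1} (1963), 139--148.

\bibitem[MMP]{MMP} M. Mart\'in, J. Mer\'i and M. Popov, \emph{The polynomial
Daugavet property for atomless $L_1(\mu)$-spaces}, Arch. Math. (Basel)
\textbf{94} (2010), 383--389.

\bibitem[PZ]{PZ} R. A. Poliquin and V. E. Zizler, \emph{Optimization of convex
functions on $w^*$-compact sets}, Manuscripta Math. \textbf{68} (1990), 249--270.

\bibitem[Z]{Z} V. Zizler, \emph{On some extremal problems in Banach spaces},
Math. Scand. \textbf{32} (1973), 214--224.

\end{thebibliography}
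\end{document}
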